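\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\MT}{\mdeg(\Tame(\C^{3}))}

\begin{document}
\title[Multidegrees of tame automorphisms]{A short proof of Kara\'{s}'s theorem on multidegrees of tame automorphisms of $\C^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multidegree of a polynomial automorphism of $\C^{3}$ is the triple of degrees of its components. Kara\'{s} proved that, for $p=3$ and $p=5$, a triple $(p,d_{2},d_{3})$ with $p\leq d_{2}\leq d_{3}$ is the multidegree of a tame automorphism exactly when $p\mid d_{2}$ or $d_{3}\in p\N+d_{2}\N$. The hard case is $(5,6,9)$.

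We give a short proof. The only result quoted is the reduction theorem of Shestakov, Umirbaev and Kuroda, on which the earlier proofs also rest. The passage to two variables, Moh's theorem and the Jung--van der Kulk theorem are all replaced by the triangularization of a nilpotent $3\times3$ matrix.

The same argument gives the other non-existence results for tame multidegrees in Kara\'{s}'s memoir. With no extra work it also settles the case $p=7$ and the case $(4,d_{2},d_{3})$ with $d_{2}$ odd.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note concerns the set $\MT$ of multidegrees of tame automorphisms of $\C^{3}$. Its study became possible when Shestakov and Umirbaev \cite{SU1,SU2} proved that the Nagata automorphism is wild. Their theory was later refined by Kuroda \cite{KuIneq,KuRed}. Kara\'{s} \cite{K345} used it to show that $(3,4,5)\notin\MT$, and he conjectured that for every prime $p$ and all $p\leq d_{2}\leq d_{3}$,
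\begin{equation}\label{eq:main}
(p,d_{2},d_{3})\in\MT\quad\Longleftrightarrow\quad p\mid d_{2}\ \text{ or }\ d_{3}\in p\N+d_{2}\N .
\end{equation}

The main result of his memoir \cite{K} is that \eqref{eq:main} holds for $p=3$ and $p=5$, and that it holds for every $p$ apart from the triples $(p,2n,3n)$ with $n\leq p-2$. The difficulty lies in the borderline case $n=p-2$, which for $p=5$ is $(5,6,9)$. Here the Shestakov--Umirbaev theory leaves one possibility open: the components $f,g$ of degrees $2n,3n$ might have a Poisson bracket of degree $2$. To exclude it, Kara\'{s} normalizes the linear parts and shows, by induction on homogeneous components, that $f$ and $g$ depend on two variables only. He then applies Moh's theorem on the plane Jacobian Conjecture in low degrees, followed by the Jung--van der Kulk theorem. From $(37,70,105)$ on, his result for $n=p-2$ is therefore conditional.

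Sun and Chen \cite[Lemma 3.1]{SC} removed this restriction. They proved that $\deg[f,g]\geq3$ for two components of an automorphism, if neither degree divides the other. Kuroda \cite{KuKar} extended their lemma to weighted degrees and unified the known results on multidegrees. His proof of the lemma again moves $f,g$ into a polynomial ring in two variables, and then uses the divisibility of degrees for plane automorphisms. These two papers are the closest to the present one. Their bound does not reach $(7,8,12)$ or $(4,4k+1,4k+2)$, which were left open in \cite{K}. The triple $(4,5,6)$ was excluded in \cite{K456}, by a long computation that applies to more general pairs of degrees $4$ and $6$.

We stay in three variables and use the derivation $\Jac(f,g,\cdot)$, whose kernel is $\C[f,g]$. For $(5,6,9)$ the argument is as follows. If $\deg[f,g]=2$, this derivation has constant coefficients, so it kills a nonzero linear form. But by the Shestakov--Umirbaev inequality, every nonconstant element of $\C[f,g]$ has degree at least $5$.

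Since the derivation is locally nilpotent, $\deg[f,g]=3$ is excluded almost as quickly. This gives a single inequality for tame multidegrees, Theorem \ref{thm:lcm}, and the rest is arithmetic. With $3$ in place of $4$, that inequality is essentially contained in \cite[Sections 3 and 4]{KuKar}, and we deduce it from the reduction theorem along the same lines. What is new is Proposition \ref{prop:four} and its proof. The Jacobian derivation itself is a classical tool \cite{E}. Locally nilpotent derivations were applied to automorphisms by Rentschler \cite{R}, and to their leading forms by Bonnet and V\'{e}n\'{e}reau \cite{BV}.

We prove everything that we use except the reduction theorem (Theorem \ref{thm:SU}), which is also assumed in \cite{K,SC,KuKar}. Some input of this kind is unavoidable. Indeed, $(5,7,9)$ is the multidegree of an automorphism \cite{KZ}, so \eqref{eq:main} for $p=5$ implies that wild automorphisms exist.

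Section \ref{sec:notation} fixes the notation and Section \ref{sec:tools} contains the tools. In Section \ref{sec:general} we prove the general inequality. Section \ref{sec:odd} treats coprime odd degrees and the triples $(4,d_{2},d_{3})$ with $d_{2}$ odd. In Section \ref{sec:prime} we prove \eqref{eq:main} apart from the triples $(p,2n,3n)$ with $n\leq p-4$, and so without exception for $p\leq7$.

\section{Notation and basic definitions}\label{sec:notation}

We write $\N=\{0,1,2,\ldots\}$ and $A=\C[X,Y,Z]$. For $f\in A$, $\deg f$ is the total degree, with $\deg0=-\infty$, and $\overline{f}$ is the leading form. An \emph{automorphism} of $\C^{3}$ is a triple $F=(F_{1},F_{2},F_{3})$ generating the $\C$-algebra $A$. Its Jacobian determinant $\Jac(F_{1},F_{2},F_{3})$ is a nonzero constant. We put $\mdeg F=(\deg F_{1},\deg F_{2},\deg F_{3})$. The group $\Tame(\C^{3})$ is generated by the affine automorphisms and by those which add to one variable a polynomial in the other two.

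We identify the \emph{Poisson bracket} $[f,g]$ with the $2$-form $df\wedge dg$. Its coefficients are the $2\times2$ minors of the Jacobian matrix of $(f,g)$, and $\deg[f,g]$ is defined as $2$ plus the largest degree of these minors. Thus
\begin{equation}\label{eq:upper}
\deg[f,g]\leq\deg f+\deg g .
\end{equation}
If $f,g$ are two components of an automorphism, then some minor is nonzero, and so $\deg[f,g]\geq2$.

\section{Main tools}\label{sec:tools}

\subsection{Degrees of elements of $\C[f,g]$}

We need the following form of the Shestakov--Umirbaev inequality \cite{SU1}. For completeness we include the proof by repeated differentiation, which is due to Kuroda \cite{KuIneq,KuRed}; see also V\'{e}n\'{e}reau \cite{V}.

\begin{lemma}\label{lem:ineq}
Let $f,g$ be two components of an automorphism, of degrees $a,b$, neither of which divides the other. Put
\[
M=\lcm(a,b)-a-b+\deg[f,g].
\]
Then $M\geq3$, and every nonzero $\varphi\in\C[f,g]$ satisfies $\deg\varphi\in a\N+b\N$ or $\deg\varphi\geq M$.
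\end{lemma}

\begin{proof}
Let $L=\lcm(a,b)$. Then $L\geq2\max\{a,b\}>a+b$, so $M\geq3$.

Write $\varphi=P(f,g)$ with $P\in\C[S,T]$, and give $S,T$ the weights $a,b$. Let $H$ be the part of $P$ of highest weight, and let $w$ be this weight. If $H(\overline{f},\overline{g})\neq0$, then $\deg\varphi=w\in a\N+b\N$. So assume that $H(\overline{f},\overline{g})=0$.

Being weighted homogeneous, $H$ is a monomial times a product of binomials $T^{L/b}-cS^{L/a}$ with $c\in\C^{*}$. Two different binomials of this form cannot both vanish at $(\overline{f},\overline{g})$. Hence $H=R^{k}Q$, where $k\geq1$, $R$ is such a binomial, $R(\overline{f},\overline{g})=0$ and $Q(\overline{f},\overline{g})\neq0$. In particular $w\geq kL$. At $(\overline{f},\overline{g})$ the polynomial $\partial_{T}^{k}H$ takes the same value as $k!\,(\partial_{T}R)^{k}Q$, and this value is nonzero. Therefore
\begin{equation}\label{eq:top}
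\deg\,(\partial_{T}^{k}P)(f,g)=w-kb\geq k(L-b).
\end{equation}

For any $G\in\C[S,T]$ the chain rule gives $[f,G(f,g)]=(\partial_{T}G)(f,g)\,[f,g]$. So by \eqref{eq:upper},
\[
\deg G(f,g)\geq\deg\,(\partial_{T}G)(f,g)+\deg[f,g]-a .
\]
Applying this to $G=P,\partial_{T}P,\ldots,\partial_{T}^{k-1}P$ and using \eqref{eq:top}, we get $\deg\varphi\geq kM\geq M$.
\end{proof}

\subsection{The Poisson bracket and the Jacobian derivation}

The next proposition replaces all the two-dimensional arguments.

\begin{proposition}\label{prop:four}
Let $(f,g,h)$ be an automorphism of $\C^{3}$. If $\deg f$ and $\deg g$ are at least $3$ and neither divides the other, then $\deg[f,g]\geq4$.
\end{proposition}

\begin{proof}
The derivation $D=\Jac(f,g,\cdot)$ of $A=\C[f,g][h]$ kills $f$ and $g$ and sends $h$ to a nonzero constant. It is thus a nonzero constant multiple of $\partial/\partial h$. So every polynomial is killed by some power of $D$, and $\ker D=\C[f,g]$. By Lemma \ref{lem:ineq}, this kernel contains no polynomial of degree $1$ or $2$.

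Suppose that $\deg[f,g]\leq3$. Up to sign, $DX,DY,DZ$ are the coefficients of $[f,g]$, so they have degree at most $1$. Hence $D$ induces a nilpotent endomorphism of the three-dimensional space of polynomials of degree at most $1$ modulo constants. Putting it in triangular form, we find linearly independent linear forms $u,v$ with
\[
Du=\alpha,\qquad Dv=\beta u+\gamma\qquad(\alpha,\beta,\gamma\in\C).
\]
Since $u\notin\ker D$, we have $\alpha\neq0$. But then $\alpha v-\gamma u-\frac12\beta u^{2}$ has degree $1$ or $2$ and is killed by $D$, a contradiction.
\end{proof}

\begin{example}
The bound is attained. For $f=X+Z^{3}$, $g=Y+\frac43XZ+Z^{4}$ and $h=Z$, the minors are $1$, $\frac43X$ and $-3Z^{2}$, so $\deg[f,g]=4$.
\end{example}

\subsection{The reduction theorem}

This is the one result that we quote.

\begin{theorem}[Shestakov--Umirbaev \cite{SU2}, Kuroda \cite{KuRed}]\label{thm:SU}
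The components of a non-affine tame automorphism of $\C^{3}$ can be listed as $f_{1},f_{2},f_{3}$ so that the following holds. There are $\lambda,\mu,\nu\in\C$ and polynomials
\[
g_{1}=f_{1}+\lambda f_{3}^{2}+\mu f_{3},\qquad g_{2}=f_{2}+\nu f_{3},\qquad\varphi\in\C[g_{1},g_{2}]
\]
such that $\deg(f_{3}-\varphi)<\deg f_{3}$, $\deg g_{2}=\deg f_{2}$, and either
\begin{enumerate}
\item[(i)] $\deg g_{1}=\deg f_{1}$, or
\item[(ii)] $(\deg g_{1},\deg f_{2},\deg f_{3})=(6m,4m,3m)$ and $\deg f_{1}\geq5m+\deg[g_{1},g_{2}]$ for some integer $m\geq1$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.1]{KuRed} for the total degree, with the conclusions we do not need omitted. An elementary reduction is case (i) with $\lambda=\mu=\nu=0$. For a Shestakov--Umirbaev reduction we have kept conditions (SU1), (SU2) and (SU5), which include $\deg g_{1}\geq\deg f_{1}$. When this inequality is strict, properties (P1) and (P5) of \cite[Theorem 4.2]{KuRed} give (ii), with $\delta=2m$ in the notation used there. All these statements are also collected in \cite[Section 3]{KuKar}.

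\section{Some general results}\label{sec:general}

In this section $d_{1}\leq d_{2}\leq d_{3}$ are positive integers.

\subsection{A sufficient condition}

\begin{proposition}[{\cite[Proposition 2.2]{K345}}]\label{prop:suff}
If $d_{1}\mid d_{2}$ or $d_{3}\in d_{1}\N+d_{2}\N$, then $(d_{1},d_{2},d_{3})\in\MT$.
\end{proposition}

\begin{proof}
For $d_{2}=kd_{1}$ and for $d_{3}=kd_{1}+ld_{2}$ take, respectively,
\begin{gather*}
\bigl(X+Y^{d_{1}},\ Y+(X+Y^{d_{1}})^{k},\ Z+Y^{d_{3}}\bigr),\\
\bigl(X+Z^{d_{1}},\ Y+Z^{d_{2}},\ Z+(X+Z^{d_{1}})^{k}(Y+Z^{d_{2}})^{l}\bigr).
\end{gather*}
Both maps are tame and have the required multidegree.
\end{proof}

\subsection{A necessary condition}

\begin{theorem}\label{thm:lcm}
Let $(d_{1},d_{2},d_{3})\in\MT$. If $d_{1}\nmid d_{2}$ and $d_{3}\notin d_{1}\N+d_{2}\N$, then
\[
d_{1}+d_{2}+d_{3}\geq\lcm(d_{i},d_{j})+4\qquad\text{for some }i<j.
\]
\end{theorem}

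\begin{proof}
The assumptions give $1<d_{1}<d_{2}<d_{3}$. Also $d_{1}\neq2$, since for odd $d_{2}$ the set $2\N+d_{2}\N$ contains all integers from $d_{2}$ on. Moreover, none of $d_{1},d_{2},d_{3}$ is a combination of the other two with coefficients in $\N$. In particular, none divides another.

Apply Theorem \ref{thm:SU} to a tame automorphism with this multidegree. Then $(g_{1},g_{2},f_{3})$ is an automorphism, and in both cases Proposition \ref{prop:four} gives $\deg[g_{1},g_{2}]\geq4$. In case (i), Lemma \ref{lem:ineq} applied to $g_{1},g_{2}$ yields
\[
\deg f_{3}=\deg\varphi\geq\lcm(\deg f_{1},\deg f_{2})-\deg f_{1}-\deg f_{2}+4 .
\]
In case (ii), $d_{1}+d_{2}+d_{3}\geq12m+4=\lcm(\deg f_{2},\deg f_{3})+4$.
\end{proof}

\begin{corollary}\label{cor:coprime}
Let $(d_{1},d_{2},d_{3})\in\MT$. If $\gcd(d_{1},d_{2})=1$ and $d_{3}\notin d_{1}\N+d_{2}\N$, then
\[
d_{3}\leq d_{1}+d_{2}-4,
\]
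and one of $d_{1},d_{2}$ is an even divisor of $2d_{3}$.
\end{corollary}

\begin{proof}
We have $d_{1}>1$, so $d_{1}\nmid d_{2}$ and Theorem \ref{thm:lcm} provides a pair $i<j$. Write $d_{3}=kd_{1}+ld_{2}$ with integers $k,l$ and $0\leq l<d_{1}$. Then $k\leq-1$, so $d_{1}+d_{2}+d_{3}\leq d_{1}d_{2}$. This rules out $(i,j)=(1,2)$, and hence $j=3$. Now
\[
d_{3}<\lcm(d_{i},d_{3})\leq d_{1}+d_{2}+d_{3}-4<3d_{3}.
\]
Thus $\lcm(d_{i},d_{3})=2d_{3}$, which gives the inequality. Finally, $d_{i}$ divides $2d_{3}$ but not $d_{3}$, so it is even.
\end{proof}

\section{The cases $(\mathrm{odd},\mathrm{odd},d_{3})$ and $(4,\mathrm{odd},d_{3})$}\label{sec:odd}

\begin{theorem}\label{thm:odd}
Let $d_{1}\leq d_{2}\leq d_{3}$ be positive integers with $\gcd(d_{1},d_{2})=1$. Assume that $d_{1}$ and $d_{2}$ are both odd, or that $d_{1}\leq4$. Then $(d_{1},d_{2},d_{3})\in\MT$ if and only if $d_{3}\in d_{1}\N+d_{2}\N$.
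\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:suff}. If it fails for a tame multidegree, then by Corollary \ref{cor:coprime} one of $d_{1},d_{2}$ is even and $d_{1}\geq d_{3}-d_{2}+4\geq5$.
\end{proof}

For odd $d_{1},d_{2}$ this is the theorem of Kara\'{s} and Zygad\l o \cite{KZ}. For $d_{1}=4$ it was proved in \cite[Section 6]{K}, except for the following triples.

\begin{corollary}
For every $k\geq1$ we have $(4,4k+1,4k+2)\notin\MT$.
\end{corollary}

\section{The case $(p,d_{2},d_{3})$}\label{sec:prime}

\subsection{An arbitrary prime}

\begin{theorem}\label{thm:prime}
Let $p\leq d_{2}\leq d_{3}$ be integers with $p$ prime. Assume that $(d_{2},d_{3})$ is not of the form $(2n,3n)$ with $n\leq p-4$. Then $(p,d_{2},d_{3})\in\MT$ if and only if $p\mid d_{2}$ or $d_{3}\in p\N+d_{2}\N$.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{prop:suff}. Suppose that it fails for a tame multidegree. Then $\gcd(p,d_{2})=1$, and Corollary \ref{cor:coprime} gives
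\[
d_{2}<d_{3}\leq d_{2}+p-4<2d_{2}.
\]
In particular $p\geq5$ is odd, so the same corollary gives $d_{2}\mid2d_{3}$. Hence $2d_{3}=3d_{2}$. Thus $(d_{2},d_{3})=(2n,3n)$ with $n=d_{3}-d_{2}\leq p-4$, which was excluded.
\end{proof}

\subsection{The cases $(3,d_{2},d_{3})$, $(5,d_{2},d_{3})$ and $(7,d_{2},d_{3})$}

\begin{corollary}
For $p\in\{2,3,5,7\}$ the equivalence \eqref{eq:main} holds for all $p\leq d_{2}\leq d_{3}$. In particular, neither $(5,6,9)$ nor $(7,8,12)$ belongs to $\MT$.
\end{corollary}

\begin{proof}
An exception in Theorem \ref{thm:prime} requires $p\leq2n\leq2p-8$, and so $p\geq8$.
\end{proof}

\subsection{The case $(p,2n,3n)$}

\begin{corollary}
Let $p\geq5$ be a prime, and let $n\in\{p-3,p-2\}$ satisfy $2n\geq p$. Then $(p,2n,3n)\notin\MT$. In particular, $(37,70,105)\notin\MT$.
\end{corollary}

\begin{proof}
The prime $p$ divides none of $n$, $2n$, $3n$. Hence $p\nmid2n$ and $3n\notin p\N+2n\N$, and Theorem \ref{thm:prime} applies.
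\end{proof}

The case $n=p-2$ is due to Sun and Chen \cite{SC}; the case $n=p-3$ appears to be new. The argument above does not decide Kara\'{s}'s conjecture for the triples $(p,2n,3n)$ with $p/2<n\leq p-4$. The first of these are $(11,12,18)$ and $(11,14,21)$.

\end{document}
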